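\documentclass[11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{que}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}{\subseteq}
\newcommand{\cat}{{}^\frown}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ps}{\mathbb{P}}
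\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Col}{\operatorname{Coll}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\CSR}{\mathsf{CSR}}

\begin{document}

\title[Club stationary reflection and the tree property]{A Short Proof of Club Stationary Reflection with the Tree Property at $\aleph_{\omega+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gilton and Stejskalov\'a showed that the tree property and club stationary reflection can hold together at the double successor of a singular cardinal, even at $\aleph_{\om+2}$, with approachability either holding or failing. We give a short proof of their theorem from the same hypotheses. The main ingredient is that, over Mitchell-style models, every $\ka$-centered poset preserves the tree property at $\ka^{++}$, so that no quotient of Prikry forcing has to be analyzed. We also turn $\ka$ into $\aleph_\om$ by a $\ka$-centered poset which needs no guiding generic.
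\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the combinatorics of a successor cardinal depends on how far it resembles a large cardinal. The tree property and stationary reflection assert such a resemblance, while the square principle and its weakenings, such as approachability, limit it. Cummings, Friedman, Magidor, Rinot and Sinapova \cite{8fold} proved that at a double successor $\ka^{++}$ the tree property, stationary reflection and approachability can hold or fail in any pattern. Magidor's stronger principle of club stationary reflection \cite{M:sr} was brought into this picture by Gilton, Levine and Stejskalov\'a \cite{GLS} for regular $\ka$, and by Gilton and Stejskalov\'a \cite{GS} for singular $\ka$. We give a simpler proof of the main theorem of \cite{GS}, in the following form, which also specifies the cardinal arithmetic at $\ka$.

\begin{theorem}\label{thm:main}
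Suppose that $\ka$ is supercompact and that $\lam>\ka$ is weakly compact. Each of the following holds in a forcing extension in which $\ka$ is a strong limit cardinal of cofinality $\om$ and $2^\ka=\lam=\ka^{++}$:
\begin{enumerate}
\item $\CSR(\lam)\wedge\AP(\lam)\wedge\TP(\lam)$;
\item $\CSR(\lam)\wedge\neg\AP(\lam)\wedge\TP(\lam)$.
\end{enumerate}
In both cases we can also arrange that $\ka=\aleph_\om$.
\end{theorem}

As in \cite{GS}, we first obtain the desired principles while $\ka$ is still large, and then singularize $\ka$. Most of the work in \cite{GS} is caused by the second step. For the tree property, an embedding is lifted through the Prikry forcing, and a branch lemma for the resulting quotient is proved by a detailed analysis of its conditions. To reach $\aleph_\om$, a guiding generic is built by a preparatory iteration, which adds $\lam^+$ Cohen sets and so requires a further reduction to posets of size $\lam$. Two observations remove all of this.

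The first is that we need not capture a branch. Given a name for a $\ka^{++}$-tree in a $\ka$-centered poset, we find in the ground model a set with at most $\ka$ nodes on each level which is forced to contain a subtree of full height. That subtree has a cofinal branch by a classical theorem of Kurepa. No embedding is lifted through the centered poset. The second is that a single condition can do the work of a guiding generic. The collapse computed in a supercompact ultrapower is closed enough to contain a condition meeting all the relevant dense sets, and this condition generates a filter suitable for Prikry forcing with collapses.

The closest earlier preservation result is due to Honzik and Stejskalov\'a \cite{HS:ind}: in Mitchell's model, the tree property survives every $\ka^+$-c.c.\ poset which belongs to the intermediate Cohen extension. We assume centeredness instead, but the poset may be taken from the final model, after clubs have been added. Our splitting argument descends from Silver's (see \cite{M:tree}), and from its versions for narrow systems due to Magidor and Shelah \cite{MS}, Sinapova \cite{Sinapova} and Lambie-Hanson \cite{LH}. Those versions produce one branch of a system, whereas we need to cover all the branches at once.

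The paper is organized as follows. Section \ref{sec:prelims} lists the classical facts we assume and defines our Mitchell forcing, in which a lottery sum replaces the fast function forcing and Laver diamond of \cite{GS}. Section \ref{sec:ind} contains the indestructibility results, and Section \ref{sec:prikry} the Prikry forcing with collapses. Section \ref{sec:models} builds the models. Subsections \ref{ss:mitchell}, \ref{ss:csr} and \ref{ss:club} adapt known arguments. We give their proofs so that no result of \cite{GS} or \cite{GLS} has to be assumed.

\section{Preliminaries}\label{sec:prelims}

\subsection{Combinatorial Principles}

\begin{definition}
Let $\lam=\ka^{++}$.
\begin{enumerate}
\item $\TP(\lam)$ states that every tree of height $\lam$ with levels of size at most $\ka^+$ has a cofinal branch.
\item A set $S$ \emph{reflects} at $\de$ if $S\cap\de$ is stationary in $\de$. $\CSR(\lam)$ states that for each stationary $S\seq\lam\cap\cof(\le\ka)$ there is a club $C\seq\lam$ such that $S$ reflects at every point of $C\cap\cof(\ka^+)$.
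\item Given a sequence $\vec a=\la a_i:i<\lam\ra$ from $[\lam]^{\le\ka}$, an ordinal $\de<\lam$ is \emph{approachable} if there is an unbounded $A\seq\de$ of order type $\cf(\de)$ with $A\cap\be\in\{a_i:i<\de\}$ for all $\be<\de$. $\AP(\lam)$ states that for some $\vec a$, club many $\de$ are approachable.
\end{enumerate}
\end{definition}

\subsection{Some Classical Facts}

A poset is $\mu$-closed if decreasing sequences of length less than $\mu$ have lower bounds. A set of ordinals $A\seq\theta$ in a generic extension is \emph{fresh} if $A$ is not in the ground model but $A\cap\be$ is, for every $\be<\theta$.

\begin{fact}[Kurepa; see {\cite[Proposition 7.9]{Kanamori}}]\label{fact:kurepa}
If $\mu<\lam$ are regular, then every tree of height $\lam$ with levels of size less than $\mu$ has a cofinal branch.
\end{fact}

\begin{fact}[Shelah \cite{Shelah}; see \cite{Eisworth}]\label{fact:shelah}\hfill
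\begin{enumerate}
\item $\AP(\ka^{++})$ holds if, for some $\vec a$ and some club $C$, every point of $C\cap\cof(\ka^+)$ is approachable.
\item If $\cf(\theta)$ is $\ka^+$ or $\ka^{++}$, then $\ka^+$-closed forcing preserves stationary subsets of $\theta\cap\cof(\le\ka)$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:cohen}
Suppose that $\ka^{<\ka}=\ka$, so that the Cohen poset $\Add(\ka,X)$ is $\ka^+$-c.c.
\begin{enumerate}
\item \emph{(Easton; see \cite{Cummings})} If $\T$ is $\ka^+$-closed, then every $\ka$-sequence of ordinals added by $\Add(\ka,X)\times\T$ is added by the first factor.
\item \emph{(Engelking and Kar\l owicz \cite{EK})} If $|X|\le 2^\ka$, then $\Add(\ka,X)$ is a union of $\ka$ sets of pairwise compatible conditions.
\item \emph{(Mitchell \cite{M:tree}, Hamkins \cite{H:gap})} If $\cf(\theta)>\ka$, then $\Add(\ka,X)$ adds no fresh subset of $\theta$. Neither does $\Add(\ka,1)\ast\dot\T$, when $\dot\T$ is forced to be $\ka^+$-closed.
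\end{enumerate}
\end{fact}

\begin{fact}[see \cite{Cummings}]\label{fact:wc}
If $\lam$ is weakly compact and $x\in H(\lam^+)$, then there is an elementary $j:M\to N$ with critical point $\lam$, where $x\in M\prec H(\lam^+)$, and $M$ and $N$ are transitive, of size $\lam$, and closed under sequences of length less than $\lam$.
\end{fact}

In this situation $M\seq H(\lam^+)^N$, since each element of $M$ is coded by some $A\seq\lam$ in $M$, and $A=j(A)\cap\lam$. Also $j\res\al\in N$ for each ordinal $\al\in M$: if $e\in M$ maps $\lam$ onto $\al$, then $j\res\al=\{(e(\xi),j(e)(\xi)):\xi<\lam\}$.

\subsection{Two Versions of Mitchell Forcing}\label{ss:mitchell}

Let $\ka^{<\ka}=\ka$, let $\lam>\ka$ be weakly compact, and let $I$ be the set of inaccessibles in $(\ka,\lam)$. We present Mitchell forcing \cite{M:tree} as a mixed support iteration, in the manner of \cite{Abraham} and \cite{Krueger}. As in \cite{8fold}, the timing of the collapses decides approachability. The \emph{lottery sum} of a set of posets \cite{H:lottery} is their disjoint union with a new top element. A generic filter for it selects one summand and is generic for that summand.

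\begin{definition}
The iterations $\M^{\AP}$ and $\M^{\neg\AP}$ have length $\lam$, and are trivial except at the stages $\de$, $\de+1$ and $\de+2$ for $\de\in I$.
\begin{itemize}
\item At stage $\de$, both force with the lottery sum of all $\ka^+$-directed closed posets in the $H(\de^+)$ of the current extension.
\item At the next two stages, $\M^{\AP}$ forces with $\Col(\ka^+,\de)$ and then $\Add(\ka,1)$, while $\M^{\neg\AP}$ forces with $\Add(\ka,1)$ and then $\Col(\ka^+,\de)$.
\end{itemize}
Let $\M$ be either iteration, $E$ the set of its Cohen stages, and $\dot\R_\eta$ its ($\ka^+$-directed closed) iterand at a stage $\eta\notin E$. A condition in the initial segment $\M_\xi$ is a pair $(p,f)$, where $p\in\Add(\ka,E\cap\xi)$, $\dom(f)\in[\xi\setminus E]^{\le\ka}$, and each $f(\eta)$ is an $\M_\eta$-name for an element of $\dot\R_\eta$. Undefined values of $f$ are read as trivial. We let $(p',f')\le(p,f)$ if $p'\le p$ and $(p',f')\res\eta\Vdash f'(\eta)\le f(\eta)$ for all $\eta$.
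\end{definition}

As usual we use names of least rank, so that $\M_\xi\in V_\de$ whenever $\xi<\de\in I\cup\{\lam\}$.

\begin{lemma}\label{lemma:mitchell}
Let $G$ be $\M$-generic, with initial segments $G_\xi$.
\begin{enumerate}
\item $\M$ is $\ka$-directed closed, and $\M_\de$ is $\de$-c.c.\ for $\de\in I\cup\{\lam\}$.
\item If $\xi<\zeta\le\lam$, then in $V[G_\xi]$ the quotient $\M_\zeta/G_\xi$ is a projection of $\Add(\ka,E\cap[\xi,\zeta))\times\T$ for some $\ka^+$-closed $\T$.
\item In $V[G]$, $\ka^+$ is preserved and $2^\ka=\lam^{<\lam}=\lam=\ka^{++}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lower bounds are formed coordinatewise. Among any $\de$ conditions of $\M_\de$, the $\Delta$-system lemma gives two which agree on the intersection of their supports, and their union extends both.

(2) The quotient consists of the conditions supported on $[\xi,\zeta)$, with $n'\le n$ if $m\cat n'\le m\cat n$ for some $m\in G_\xi$. Let $\T$ consist of those with $p=\emptyset$. The map $(p,(\emptyset,f))\mapsto(p,f)$ preserves order. Given $(p',f')\le(p,f)$, let $f''(\eta)$ name $f'(\eta)$ if this extends $f(\eta)$, and $f(\eta)$ otherwise. Then $(\emptyset,f'')\le(\emptyset,f)$ and, by induction on $\eta$, $(p',f'')\le(p',f')$. So the map is a projection.

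Let $\la(\emptyset,f_i):i<\rho\ra\in V[G_\xi]$ be decreasing in $\T$, with $\rho\le\ka$. The domains of the $f_i$ are contained in one set $d\in V$ of size at most $\ka$. This is trivial if $\xi=0$, and otherwise it follows from that case of (2) and Fact \ref{fact:cohen}(1). Fix a name for the sequence, and $m\in G_\xi$ forcing it to be decreasing with domains inside $d$. For $\eta\in d$, let $f(\eta)$ be an $\M_\eta$-name for a lower bound of the conditions $f_i(\eta)$ if there is one, and for the trivial condition otherwise. By induction on $\eta$, any generic filter containing $m\cat(\emptyset,f\res\eta)$ contains every $(\emptyset,f_i\res\eta)$, and so makes $\la f_i(\eta):i<\rho\ra$ decreasing with lower bound $f(\eta)$. Hence $(\emptyset,f)$ is a lower bound in $\T$.

(3) By (2) and Fact \ref{fact:cohen}(1), $\ka^+$ is preserved. The rest holds because $\M$ is $\lam$-c.c.\ of size $\lam$, collapses each $\de\in I$, and adds $\lam$ Cohen subsets of $\ka$.
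\end{proof}

\begin{lemma}\label{lemma:AP}
$\M^{\AP}$ forces $\AP(\lam)$.
\end{lemma}

\begin{proof}
In $V[G]$, let $\vec a$ enumerate $[\lam]^{\le\ka}$. Since $\lam$ is inaccessible in each $V[G_\be]$ with $\be<\lam$, there are club many limit points $\ga$ of $I$ such that $[\be]^{\le\ka}\cap V[G_\be]\seq\{a_i:i<\ga\}$ for all $\be<\ga$. Fix such a $\ga$ of cofinality $\ka^+$. By Fact \ref{fact:shelah}(1), it suffices to find an unbounded $A\seq\ga$ of order type $\ka^+$ whose proper initial segments lie in $\bigcup_{\be<\ga}V[G_\be]$.

If $\ga$ is singular in $V$, then its cofinality has become $\ka^+$ by some stage $\be<\ga$, and we take $A\in V[G_\be]$. Otherwise $\ga\in I$, and we take $A\in V[G_{\ga+2}]$. The stages $\ga$ and $\ga+1$ are $\ka^+$-closed, so the proper initial segments of $A$ lie in $V[G_\ga]$. By the $\ga$-c.c., each lies in some $V[G_\be]$ with $\be<\ga$.
\end{proof}

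\section{Indestructibility Results}\label{sec:ind}

Throughout this section $\lam=\ka^{++}$.

\begin{definition}
A poset $\Q$ is \emph{$\ka$-centered} if $\Q=\bigcup_{s<\ka}Q_s$, where any two conditions in a cell $Q_s$ have a common extension in $Q_s$.\footnote{This is called strongly $\ka$-centered in \cite{GS}. A poset which is centered in the usual weaker sense has a Boolean completion which is centered in this sense.}
\end{definition}

Such a poset is $\ka^+$-c.c. So it preserves $\ka^+$ and $\lam$, and it does not change which ordinals have cofinality $\ka^+$. Moreover, every new club in an ordinal of cofinality greater than $\ka$ contains an old one. The part of $\Q$ below any condition is again $\ka$-centered, so we may assume that hypotheses about names are forced by the trivial condition.

\subsection{Narrow Covers and the Tree Property}

A \emph{node} is a pair $(\al,\xi)\in\lam\times\ka^+$, and its \emph{level} is $\al$. A set of nodes is \emph{bounded} if its set of levels is bounded in $\lam$.

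\begin{definition}\label{def:cover}
A \emph{system} is a sequence $\la <_s:s<\ka\ra$ of strict partial orders on the nodes such that, for each $s$ and $v$, the $<_s$-predecessors of $v$ have lower level than $v$ and form a $<_s$-chain.

A \emph{narrow cover} of the system is a set $B$ with at most $\ka$ nodes on each level, for which there is $\al_0<\lam$ with the following property. For every $\ga<\lam$ there is $\be\in[\ga,\lam)$ such that, for all $s<\ka$, every $u<_s(\be,0)$ with level in $[\al_0,\ga)$ belongs to $B$.
\end{definition}

\begin{lemma}\label{lemma:TP}
If every system has a narrow cover, then every $\ka$-centered poset forces $\TP(\lam)$.
\end{lemma}

\begin{proof}
Let $\dot T$ be a $\Q$-name for a $\lam$-tree. We may assume that its $\al$th level is forced to be a subset of $\{\al\}\times\ka^+$ containing $(\al,0)$. Put $u<_sv$ if some condition in $Q_s$ forces $u<_{\dot T}v$. Since the cells are directed, this is a system. Let $B$ and $\al_0$ be as in Definition \ref{def:cover}.

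In the extension, let $T'$ be the set of $v\in T$ of level at least $\al_0$ such that every $u\le_Tv$ of level at least $\al_0$ is in $B$. Given $\al\in[\al_0,\lam)$, take $\be$ as in Definition \ref{def:cover} for $\ga=\al+1$. Each $T$-predecessor of $(\be,0)$ is a $<_s$-predecessor for some $s$, so the one on level $\al$ belongs to $T'$. Thus $T'$ has height $\lam$ and levels of size less than $\ka^+$. By Fact \ref{fact:kurepa} it has a cofinal branch, and hence so does $T$.
\end{proof}

The next theorem is the heart of the paper. It takes the place of the quotient analysis and the branch lemmas of \cite{GS}.

\begin{theorem}\label{thm:cover}
Assume that $\ka^{<\ka}=\ka$ and $2^\ka\ge\lam$. Let $\la <_s:s<\ka\ra$ be a system which belongs to a transitive model $M\supseteq H(\lam)$ of $\mathsf{ZFC}^-$. Suppose that $\T$ is $\ka^+$-closed, and that $\Add(\ka,\lam)\times\T$ forces that there is an elementary embedding $j$ of $M$ into a transitive set, with critical point $\lam$. Then the system has a narrow cover.
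\end{theorem}

\begin{proof}
Let $\dot b_s$ name the set of $j(<_s)$-predecessors of $(\lam,0)$. Since $j(<_s)$ agrees with $<_s$ on $\lam\times\ka^+$, this is forced to be a $<_s$-chain. By Fact \ref{fact:cohen}(2), write $\Add(\ka,\lam)=\bigcup_{i<\ka}A_i$, where each $A_i$ consists of pairwise compatible conditions. For $e=(s,i)\in\ka\times\ka$ and $f\in\T$, let
\[
b_e(f)=\{u:(\exists p\in A_i)\ (p,f)\Vdash u\in\dot b_s\}\qquad\text{and}\qquad X_e(f)=\bigcup_{h\le f}b_e(h).
\]
Each $b_e(f)$ is a $<_s$-chain. As $f$ is extended, $b_e(f)$ grows and $X_e(f)$ shrinks. It follows that
\begin{equation}\label{eq:comp}
\text{every node of $b_e(f)$ is equal or $<_s$-comparable to every node of $X_e(f)$.}
\end{equation}

Call a set \emph{thin} if it has at most one node on each level. Going through the $\ka$ indices $e$ in turn, find $f^*\in\T$ such that for each $e$, either $X_e(f^*)$ is thin, or $X_e(f)$ is not thin for any $f\le f^*$. Call $e$ \emph{good} in the first case and \emph{bad} in the second. We show that
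\[
B=\bigcup\{X_e(f^*):e\text{ is good}\}
\]
is a narrow cover. It clearly has at most $\ka$ nodes on each level.

\begin{claim}
If $e=(s,i)$ is bad and $f_0,f_1\le f^*$, then there are $h_0\le f_0$ and $h_1\le f_1$ such that $X_e(h_0)\cap X_e(h_1)$ is bounded.
\end{claim}

Since $X_e(f_0)$ is not thin, there are $h,h'\le f_0$ and distinct nodes $u\in b_e(h)$ and $u'\in b_e(h')$ on the same level. If $X_e(h)\cap X_e(f_1)$ is bounded, we are done. Otherwise pick $v$ in this intersection of higher level than $u$, and $h_1\le f_1$ with $v\in b_e(h_1)$. By \eqref{eq:comp}, $u<_sv$. Suppose that some $w\in X_e(h')\cap X_e(h_1)$ has higher level than $v$. By \eqref{eq:comp}, $u'<_sw$ and $u<_sv<_sw$. Then $w$ has two $<_s$-predecessors on one level, which is impossible. So $h_0=h'$ and $h_1$ prove the claim.

Using the closure of $\T$, and applying the claim to each bad $e$ in turn at every splitting, build conditions $f_\sigma\le f^*$ for $\sigma\in{}^{\le\ka}2$ such that
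\begin{itemize}
\item $f_\tau\le f_\sigma$ whenever $\sigma\seq\tau$;
\item $X_e(f_{\sigma\cat0})\cap X_e(f_{\sigma\cat1})$ is bounded for all $\sigma\in{}^{<\ka}2$ and all bad $e$.
\end{itemize}
There are only $\ka$ such intersections, so some $\al_0<\lam$ lies above the levels of all their nodes. Hence, if $e$ is bad and $u$ has level at least $\al_0$, there is at most one $g\in{}^\ka2$ with $u\in X_e(f_g)$.

Now fix $\ga<\lam$, and let $Z$ be the set of nodes outside $B$ with level in $[\al_0,\ga)$. Since $|Z|\le\ka^+<2^\ka$, there is $g\in{}^\ka2$ such that $X_e(f_g)\cap Z=\emptyset$ for all bad $e$. The same holds for good $e$, since then $X_e(f_g)\seq B$. So $(\emptyset,f_g)$ forces that $\dot b_s\cap Z=\emptyset$ for all $s$. Note that $Z\in M$ and $j(Z)=Z$. Thus, below $(\emptyset,f_g)$, the target model of $j$ contains an ordinal $\be\in[\ga,j(\lam))$, namely $\lam$, such that $(\be,0)$ has no $j(<_s)$-predecessor in $j(Z)$ for any $s$. By elementarity, there is $\be\in[\ga,\lam)$ such that $(\be,0)$ has no $<_s$-predecessor in $Z$ for any $s$. This is what Definition \ref{def:cover} requires.
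\end{proof}

\subsection{Club Stationary Reflection and Approachability}\label{ss:csr}

The first part of the next lemma is a case of a theorem of \cite{GS}, which builds on \cite{HS:u}. The nontrivial half of the second part is due to Gitik and Krueger \cite{GK}.

\begin{lemma}\label{lemma:CSRAP}
Let $\Q$ be $\ka$-centered.
\begin{enumerate}
\item If $\CSR(\lam)$ holds, then $\Q$ forces $\CSR(\lam)$.
\item If $\AP(\lam)$ holds, then $\Q$ forces $\AP(\lam)$. If it fails, then $\Q$ forces $\neg\AP(\lam)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a name $\dot x$ for a set of ordinals, let $\dot x^s=\{\xi:(\exists q\in Q_s)\ q\Vdash\xi\in\dot x\}$.

(1) Let $\dot S$ name a stationary subset of $\lam\cap\cof(\le\ka)$. Choose a club $C$ which misses each nonstationary $\dot S^s$, and such that each stationary $\dot S^s$ reflects at all points of $C\cap\cof(\ka^+)$. Suppose that some $q$ forces $\dot S$ not to reflect at such a point $\de$. By the chain condition, there is a club $D\seq\de$ in the ground model with $q\Vdash\dot S\cap D=\emptyset$. Extend $q$ to a condition $q'$ forcing some element of $C$ into $\dot S$, and say $q'\in Q_s$. Then $\dot S^s$ meets $C$, so it is stationary, so it meets $D$. Thus some condition in $Q_s$ forces $\dot S\cap D\ne\emptyset$. It is compatible with $q'$, a contradiction.

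(2) The first assertion follows from Fact \ref{fact:shelah}(1). For the second, suppose that $\la\dot a_i:i<\lam\ra$ and a ground model club $C$ are forced to witness $\AP(\lam)$. By the chain condition, $|\dot a_i^s|\le\ka$. Enumerate the sets $\dot a^s_i\cap\be$ in a sequence of length $\lam$. Shrinking $C$, assume that for $\de\in C$ those with $i,\be<\de$ are listed before $\de$.

Let $\de\in C\cap\cof(\ka^+)$, and let $\dot A$ name a witness that $\de$ is approachable. For each $\be<\de$, choose $i_\be<\de$ and a condition $q_\be$ which forces $\dot A\cap\be=\dot a_{i_\be}$ and forces some particular ordinal above $\be$ into $\dot A$. One cell $Q_s$ contains $q_\be$ for unboundedly many $\be$. Then $\dot A^s$ is unbounded in $\de$, and since $Q_s$ is directed, $\dot A^s\cap\be=\dot a^s_{i_\be}$ for these $\be$. So $\dot A^s$ has order type $\ka^+$, and its proper initial segments are listed before $\de$. By Fact \ref{fact:shelah}(1), $\AP(\lam)$ holds in the ground model.
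\end{proof}

\section{Collapsing without Guiding Generics}\label{sec:prikry}

The poset of this section is a variant of Prikry forcing with interleaved collapses, which goes back to Magidor \cite{M:sch}. Constraining the collapses by a filter obtained from a supercompact embedding is an idea of Foreman and Woodin \cite{FW}. Seeds which lie in the image of every dense open set are familiar from work on projections of Prikry-type forcings; see \cite{Gitik} and \cite{BTW}.

\begin{theorem}\label{thm:prikry}
Suppose that $2^\ka=\ka^{++}$ and that $\ka$ is $\ka^{++}$-supercompact. Then there is a $\ka$-centered poset of size $\ka^{++}$ which forces that $\ka=\aleph_\om$ and that $\ka$ is a strong limit.
\end{theorem}

\subsection{The Filter and the Forcing}

A \emph{point} is a pair $(\al,c)$, where $\al<\ka$ is either $\om$ or inaccessible, and $c\in\Col(\al^{+3},<\ka)$. We \emph{strengthen} a point by extending $c$. A set of points is \emph{open} if it is closed under strengthening. A point $(\al,c)$ lies \emph{above} a set $s$ if $s\in V_\al$. A \emph{stem} is a nonempty finite sequence of points, each of which, after the first, lies above the sequence of its predecessors. Thus in a stem $\la(\al_0,c_0),\dots,(\al_n,c_n)\ra$ we have $c_i\in\Col(\al_i^{+3},<\al_{i+1})$ for $i<n$. A \emph{strengthening} of a stem is a stem of the same length obtained by strengthening its entries.

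Let $j:V\to N$ witness that $\ka$ is $\ka^{++}$-supercompact. In $\Col(\ka^{+3},<j(\ka))^N$, every decreasing sequence from $V$ of length at most $\ka^{++}$ has a lower bound. There are only $2^\ka=\ka^{++}$ open sets. So we can find a condition $c^*$ in this collapse such that, for every open $A$, either $(\ka,c^*)\in j(A)$ or no strengthening of $(\ka,c^*)$ is in $j(A)$. Let
\[
\F=\{A:A\text{ is open and }(\ka,c^*)\in j(A)\}.
\]

\begin{lemma}\label{lemma:filter}\hfill
\begin{enumerate}
\item $\F$ is closed under intersections of fewer than $\ka$ sets, $\emptyset\notin\F$, and the set of points above any given element of $V_\ka$ is in $\F$.
\item If $B_s\in\F$ for each $s$ in some set of stems, then $\F$ contains the diagonal intersection $\{x:x\in B_s\text{ for all such $s$ which $x$ lies above}\}$.
\item Every open set is either in $\F$ or disjoint from a member of $\F$.
\end{enumerate}
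\end{lemma}

\begin{proof}
Items (1) and (2) hold because $(\ka,c^*)$ lies above exactly the elements of $V_\ka$, which are fixed by $j$. For (3), if $A\notin\F$ is open, then by the choice of $c^*$ the open set of points with no strengthening in $A$ belongs to $\F$.
\end{proof}

\begin{definition}
Let $\rho<\ka$ be $\om$ or inaccessible. A condition in $\Q_\rho$ is a pair $(s,A)$, where $s$ is a stem with $\al_0=\rho$, and $A\in\F$ consists of points above $s$. We let $(t,B)\le(s,A)$ if $B\seq A$ and $t$ is a strengthening of $s$ followed by finitely many points of $A$. The extension is \emph{direct} if $t$ and $s$ have the same length.
\end{definition}

The order is transitive because members of $\F$ are open. The conditions with a given stem form a directed set, so $\Q_\rho$ is $\ka$-centered. It has size $\ka^{++}$.

\subsection{The Prikry Lemma and the Cardinal Structure}

\begin{lemma}\label{lemma:prikry}
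For every sentence $\varphi$, every condition of $\Q_\rho$ has a direct extension deciding $\varphi$.
\end{lemma}

\begin{proof}
We consider only stems beginning at $\rho$. Call $s$ \emph{positive} if some condition $(s,B_s)$ forces $\varphi$, and let $B$ be the diagonal intersection of these sets $B_s$. For any stem $s$, let $A_s$ be the set of points $x$ above $s$ such that $s\cat x$ is positive. Strengthenings of positive stems are positive, so $A_s$ is open.

We claim that if $A_s\in\F$, then $s$ is positive. Consider an extension $(t,C)$ of $(s,A_s\cap B)$ with $t$ longer than $s$, and let $x$ be the first new point of $t$. Then $s\cat x$ is positive. The later points of $t$, and all points of $C$, are in $B$ and lie above $s\cat x$, so they are in $B_{s\cat x}$. Hence $(t,C)\le(s\cat x,B_{s\cat x})$, and $(t,C)$ forces $\varphi$. Such extensions are dense, so $(s,A_s\cap B)$ forces $\varphi$.

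By the claim and Lemma \ref{lemma:filter}(3), for each nonpositive $s$ some member of $\F$ is disjoint from $A_s$. Let $B'$ be the diagonal intersection of these sets. Appending a point of $B'$ to a nonpositive stem then never produces a positive one. Now let $(s,A)$ be a condition. If some strengthening $s'$ of $s$ is positive, then $(s',A\cap B_{s'})$ is a direct extension forcing $\varphi$. Otherwise no extension of $(s,A\cap B')$ has a positive stem, so this condition forces $\neg\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prikry}]
In $\Q_\rho$, a sequence of successive direct extensions of length at most $\rho$ has a common direct extension. So by Lemma \ref{lemma:prikry}, $\Q_\rho$ adds no subsets of $\rho$.

We force with $\Q_\om$. By density, the stems in the generic filter give a sequence $\la\al_n:n<\om\ra$ cofinal in $\ka$. Below a condition whose stem has ordinals $\al_0,\dots,\al_n$, with $n\ge1$, the forcing is the product of $\mathbb L=\prod_{i<n}\Col(\al_i^{+3},<\al_{i+1})$ and $\Q_{\al_n}$, each taken below a condition. Force with $\Q_{\al_n}$ first. Since $|\mathbb L|=\al_n$, a nice $\mathbb L$-name for a subset of $\al_n$ is coded by a subset of $\al_n$, and so lies in $V$. Thus every subset of $\al_n$ in the full extension lies in the extension by $\mathbb L$. It follows that $\al_n^+$ is preserved and that $2^{\al_n}$ remains below $\ka$. So $\ka$ is a strong limit cardinal. The collapses leave only finitely many infinite cardinals below each $\al_n$, so $\ka=\aleph_\om$.
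\end{proof}

\section{The Models}\label{sec:models}

Let $\ka$ be supercompact and let $\lam>\ka$ be weakly compact. By Laver's preparation \cite{Laver}, which has size $\ka$ and so preserves the weak compactness of $\lam$, we may assume that $\ka$ remains supercompact after any $\ka$-directed closed forcing. By then forcing with $\Add(\lam^+,1)$, which adds no subsets of $\lam$, we may also assume that $2^\lam=\lam^+$. Call this model $V$. Let $\M$ be $\M^{\AP}$ or $\M^{\neg\AP}$, and let $G$ be $\M$-generic.

\subsection{Club Adding}\label{ss:club}

We follow Magidor \cite{M:sr}, whose iteration was combined with Mitchell forcing in \cite{GLS}. In $V[G]$ we define posets $\ps_\al$ for $\al\le\lam^+$. At each stage $\be<\lam^+$ we choose a nice $\ps_\be$-name $\dot S_\be$ for a subset of $\lam$. We let $\dot X_\be$ name
\[
\{\de<\lam:\cf(\de)\le\ka\text{ or }S_\be\text{ reflects at }\de\}
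\]
if $S_\be$ is a stationary subset of $\lam\cap\cof(\le\ka)$, and name $\lam$ otherwise. A condition in $\ps_\al$ is a function $q\in V[G]$ with $\dom(q)\in[\al]^{\le\ka^+}$ such that, for each $\be\in\dom(q)$, the set $q(\be)$ is closed and bounded in $\lam$, and $q\res\be$ is a condition in $\ps_\be$ forcing $q(\be)\seq\dot X_\be$. Conditions are extended by enlarging the domain and end-extending the values.

Since $\lam^{<\lam}=\lam$, we have $|\ps_\al|\le\lam$ for $\al<\lam^+$, and $\ps_{\lam^+}$ is $\lam^+$-c.c.\ by the $\Delta$-system lemma. So each $\lam$-sequence of ordinals in the final extension appears at some stage $\al<\lam^+$. Since $2^\lam=\lam^+$, the usual bookkeeping ensures that each subset of $\lam$ in the final extension is some $S_\be$.

A directed set of at most $\ka$ conditions has a greatest lower bound, formed by taking the closure of the union on each coordinate. Indeed, any point added by the closure has cofinality at most $\ka$. So $\ps_\al$ is $\ka^+$-directed closed. Given a generic $H_\al$ for $\ps_\al$, we write $H_\be$ for its restriction to $\ps_\be$ and $W_\be$ for $V[G\ast H_\be]$. The quotient $\ps_\al/H_\be$ is $\ka^+$-closed in $W_\be$, because $H_\be$ contains the greatest lower bound of any $\ka$ of its elements.

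\begin{lemma}\label{lemma:lift}
Let $\al<\lam^+$, and let $j:M\to N$ be as in Fact \ref{fact:wc}, where $M$ contains an $\M$-name for the iteration up to $\al$. Let $H_\al$ be $\ps_\al$-generic over $V[G]$. Then there is a poset $\N\in W_\al$ such that, in $W_\al$:
\begin{enumerate}
\item $\N$ is a projection of $\Add(\ka,\lam)\times\T$ for some $\ka^+$-closed $\T$;
\item if $\M=\M^{\neg\AP}$, then $\N$ adds no fresh subset of $\lam$;
\item $\N$ forces that $j$ lifts to some $j:M[G\ast H_\al]\to N[G^*\ast H^*]$, that $|\lam|=\ka^+$ in $N[G^*]$, and that $j[H_\al]$ has a lower bound in $j(\ps_\al)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lam\in j(I)$ and $j(\M)_\lam=\M$. Since $\ps_\al\in M[G]\seq H(\lam^+)^{N[G]}$, it is a summand of the lottery at stage $\lam$. So we may regard $G\ast H_\al$ as generic for $j(\M)_{\lam+1}$. Let $\N$ be the quotient of $j(\M)$ by this filter. Force with $\N$ over $W_\al$, and let $G^*$ be the resulting generic for $j(\M)$. Then $j$ lifts to $j:M[G]\to N[G^*]$, and $|\lam|=\ka^+$ in $N[G^*]$. We note that
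\begin{equation}\label{eq:closure}
\text{for each $\xi\le j(\lam)$, the model $N[G^*_\xi]$ is closed under $\ka$-sequences in $V[G^*_\xi]$.}
\end{equation}
Indeed, $j(\M)_\xi$ is a projection of the product of its Cohen part and a poset which is $\ka^+$-closed in $N$, hence in $V$. By Fact \ref{fact:cohen}(1), a $\ka$-sequence of ordinals of $N$ in $V[G^*_\xi]$ has a name of size $\ka$ in the Cohen part, and this name belongs to $N$.

Item (1) follows from Lemma \ref{lemma:mitchell}(2) applied in $N$, together with \eqref{eq:closure} and the fact that $|N|=\lam$ in $V$. In the same way, if $\M=\M^{\neg\AP}$, then $\N$ consists of $\Add(\ka,1)$ followed by a projection of some $\T'\times\Add(\ka,\lam)$ with $\T'$ $\ka^+$-closed. So $V[G^*]$ is contained in an extension of $W_\al$ by $\Add(\ka,1)\ast\dot\T'$ followed by $\Add(\ka,\lam)$. The cofinality of $\lam$ exceeds $\ka$ in all these models, so two applications of Fact \ref{fact:cohen}(3) give (2).

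For (3), let $C_\be=\bigcup_{q\in H_\al}q(\be)$ for $\be<\al$. This is a club in $\lam$ contained in $X_\be$. Define $q^*$ with domain $j[\al]$ by
\[
q^*(j(\be))=C_\be\cup\{\lam\}.
\]
Then $q^*\in N[G^*]$, since $j\res\al\in N$, and its domain has size at most $\ka^+$ there. For $q\in\ps_\al$ we have $\dom(j(q))=j[\dom(q)]$ and $j(q)(j(\be))=q(\be)$. So whenever $q^*\res j(\be)$ is a condition, it is a lower bound for $j[H_\be]$.

We show by induction on $\be\le\al$ that it is a condition. Limit steps are immediate. For the step from $\be$ to $\be+1$, let $H'\ni q^*\res j(\be)$ be $j(\ps_\be)$-generic over $V[G^*]$, and lift $j$ to $j:M[G\ast H_\be]\to N[G^*\ast H']$. We must check that $C_\be\cup\{\lam\}\seq j(X_\be)$. As $j(X_\be)\cap\lam=X_\be$, only $\lam$ is in question, and we may assume that $S_\be$ is a stationary subset of $\lam\cap\cof(\le\ka)$ in $W_\be$. There $\cf(\lam)$ is $\ka^+$ or $\ka^{++}$. By (1), $V[G^*]$ is contained in an extension of $W_\be$ by the $\ka^+$-closed poset $(\ps_\al/H_\be)\ast\dot\T$ followed by a $\ka^+$-c.c.\ poset. So $S_\be$ is stationary in $V[G^*]$ by Fact \ref{fact:shelah}(2). By the same fact it is stationary in $V[G^*\ast H']$, since $j(\ps_\be)$ is $\ka^+$-closed in $V[G^*]$ by \eqref{eq:closure}. As $j(S_\be)\cap\lam=S_\be$, the set $j(S_\be)$ reflects at $\lam$, and so $\lam\in j(X_\be)$.

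Finally, in $V[G^*]$ the poset $j(\ps_\al)$ is $\ka^+$-closed and $N[G^*]$ has size $\ka^+$. So in $V[G^*]$ we can build an $N[G^*]$-generic $H^*$ containing $q^*$, and $j$ lifts as required.
\end{proof}

\begin{Cor}\label{cor:dist}
$\ps_{\lam^+}$ adds no $\ka^+$-sequences of ordinals over $V[G]$.
\end{Cor}

\begin{proof}
It suffices to consider $\ps_\al$ for $\al<\lam^+$. Let $q\in\ps_\al$, and let $\la D_i:i<\ka^+\ra\in V[G]$ be a sequence of dense open sets. Apply Lemma \ref{lemma:lift} with this sequence in $M[G]$ and with $q\in H_\al$. A lower bound of $j[H_\al]$ extends $j(q)$ and lies in every $j(D_i)$. By the elementarity of $j:M[G]\to N[G^*]$, some extension of $q$ lies in every $D_i$.
\end{proof}

\subsection{Before Singularizing}

Let $H$ be $\ps_{\lam^+}$-generic over $V[G]$, and let $W=V[G\ast H]$.

\begin{theorem}\label{thm:W}
The following hold in $W$.
\begin{enumerate}
\item $\ka$ is supercompact and $2^\ka=\lam=\ka^{++}$.
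\item $\CSR(\lam)$.
\item Every system has a narrow cover.
\item $\AP(\lam)$ holds if $\M=\M^{\AP}$, and fails if $\M=\M^{\neg\AP}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The poset $\M\ast\dot\ps_{\lam^+}$ is $\ka$-directed closed, so $\ka$ remains supercompact. By Corollary \ref{cor:dist}, the models $V[G]$, $W_\al$ and $W$ have the same $H(\lam)$ and the same cardinals up to $\lam$. So $2^\ka=\lam=\ka^{++}$ in all of them.

(2) A stationary subset of $\lam\cap\cof(\le\ka)$ is some $S_\be$, and it is stationary in $W_\be$. In $W_\be$, and so in $W$, it reflects at each point of cofinality $\ka^+$ in the club $C_\be\seq X_\be$.

For (3) and (4), note that any $x\in W$ coded by a subset of $\lam$ lies in some $W_\al$ with $\al<\lam^+$, and has an $\M\ast\dot\ps_\al$-name in $H(\lam^+)^V$. So we can apply Lemma \ref{lemma:lift} with $x\in M[G\ast H_\al]$. Also $H(\lam)^W\seq M[G]$, since $\M$ is $\lam$-c.c.\ and $V_\lam\seq M$.

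(3) Let $x$ be a system. By Lemma \ref{lemma:lift}(1) and (3), Theorem \ref{thm:cover} applies in $W_\al$ to $x$ and the model $M[G\ast H_\al]$. The resulting narrow cover is still one in $W$.

(4) If $\M=\M^{\AP}$, then the witness from Lemma \ref{lemma:AP} still works in $W$. Suppose that $\M=\M^{\neg\AP}$ and that $x=(\vec a,C)$ witnesses $\AP(\lam)$. Then it is also a witness in $M[G\ast H_\al]$. Force with $\N$ over $W_\al$ and lift $j$. Since $\lam\in j(C)$, the ordinal $\lam$ is approachable with respect to $j(\vec a)$ in $N[G^*\ast H^*]$. Moreover $j(\vec a)\res\lam=\vec a$. This gives an unbounded $A\seq\lam$ of order type $\ka^+$ whose proper initial segments are entries of $\vec a$. But $A\notin W_\al$, since $\lam$ is regular there. So $\N$ has added a fresh subset of $\lam$, contrary to Lemma \ref{lemma:lift}(2).
\end{proof}

\subsection{The Final Argument}

\begin{proof}[Proof of Theorem \ref{thm:main}]
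Build $W$ from $\M^{\AP}$ for (1), and from $\M^{\neg\AP}$ for (2). In $W$, let $\Q$ be the poset given by Theorem \ref{thm:prikry}. (If no collapsing below $\ka$ is wanted, take Prikry forcing with a normal measure on $\ka$ instead.) Then $\Q$ is $\ka$-centered and has size $\lam$. So in the extension $2^\ka=\lam=\ka^{++}$, and $\ka$ is a strong limit cardinal of cofinality $\om$, equal to $\aleph_\om$ for the first choice of $\Q$. By Theorem \ref{thm:W} and Lemma \ref{lemma:TP}, $\Q$ forces $\TP(\lam)$. By Theorem \ref{thm:W} and Lemma \ref{lemma:CSRAP}, it forces $\CSR(\lam)$, and it forces $\AP(\lam)$ in case (1) and $\neg\AP(\lam)$ in case (2).
\end{proof}

\begin{remark}
Supercompactness played no part in Theorem \ref{thm:W}(2)--(4). So if $\ka^{<\ka}=\ka$ and $\lam>\ka$ is weakly compact, there is an extension in which $\lam=\ka^{++}$ and every $\ka$-centered poset forces $\TP(\lam)$. This includes the case $\ka=\om$.
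\end{remark}

Whether the tree property at $\ka^{++}$ can be indestructible under all $\ka^+$-c.c.\ forcing is a known open problem (see \cite{HS:ind} and \cite{LHS}). Our proof of Lemma \ref{lemma:TP} needs directed cells in order to obtain a system, so it leaves open even the following case.

\begin{que}
Does every $\ka$-linked poset force $\TP(\lam)$ over $W$?
\end{que}

\end{document}
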